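# One pilot and one projection: a short proof of the SIMO pre-log bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgenshtern, Durisi and Bölcskei proved that a noncoherent block-fading channel with block length $T$, fading covariance of rank $Q$, and $Q$ receive antennas has capacity at least $(1-1/T)\log\rho-O(1)$, under a linear independence condition. We give a one-page proof that uses no Jacobian, determinant or injectivity argument. For each data symbol, the receiver projects onto a direction orthogonal to $Q-1$ of its own noisy observations. This leaves a scalar channel with exactly known gain and bounded noise power. The same argument, combined with a known converse, gives the pre-log for every covariance of rank $Q$.

## 1. The theorem and its history

Let $P\in\mathbb C^{T\times Q}$ have rank $Q$, where $1\le Q<T$, and write its rows as $p_1^{\mathsf T},\dots,p_T^{\mathsf T}$. Within a block, the $Q$ antennas receive at time $t$ the vector

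$$
y_t=\sqrt\rho\,x_t\,Sp_t+w_t\in\mathbb C^Q,\qquad t=1,\dots,T. \tag{1}
$$

The entries of $S\in\mathbb C^{Q\times Q}$ and $W=(w_1,\dots,w_T)$ are independent $\mathcal{CN}(0,1)$ variables, independent of the input $x=(x_1,\dots,x_T)$. Neither end knows $S$. This is the channel of [1], with the outputs grouped by time instead of by antenna. With $Y=(y_1,\dots,y_T)$, its capacity is

$$
C(\rho)=\frac1T\sup_{\mathbb E\|x\|^2\le T}I(x;Y).
$$

Logarithms are natural, $h$ is differential entropy, and $^*$ is conjugate transpose.

**Theorem 1** ([1, Theorem 1]). *Suppose that $P$ has no zero row and satisfies*

> **(A)** *there are $Q+1$ rows of $P$, any $Q$ of which are linearly independent.*

*Then there is a constant $c=c(P)$ such that, for all $\rho>0$,*

$$
C(\rho)\ge(1-1/T)\log\rho-c. \tag{2}
$$

**Zero rows.** The statement in [1] does not mention zero rows, but its proof excludes them when it takes $\mathbb E\log|\sum_q s_{1q}p_{jq}|$ to be finite for $j\ge Q+2$. They must be excluded. The matrix $P=(1,1,0,0)^{\mathsf T}$ satisfies (A), yet only two of its four time slots carry any signal, so the pre-log is at most $1/2<3/4$. Section 3 shows that (2) fails for *every* $P$ with a zero row. Theorem 1 therefore covers every case in which the printed statement is true.

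### Previous proofs

With one receive antenna the pre-log is $1-Q/T$, by Liang and Veeravalli [2]. Theorem 1 showed that more receive antennas can increase it. There have been two approaches to such results.

*Output entropy.* The proof in [1] estimates $h(Y)$ and $h(Y\mid x)$ separately. It selects $Q^2+T-1$ noiseless outputs and proves that they determine the fading and the data almost everywhere. It then changes variables, factors the Jacobian, and proves a rank lemma for a square matrix of order $Q(Q+1)$.

Riegler et al. [3] and Morgenshtern et al. [4] extended this method to $R$ antennas. They obtained the pre-log $\min\{1-1/T,\,R(1-Q/T)\}$ under an analogue of (A), using Hironaka's resolution of singularities to integrate the logarithm of the Jacobian. The matching converse is due to Yang et al. [5]. For generic MIMO channels, Koliander et al. [6] carry out the method with Bézout's theorem and subharmonic functions instead.

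*Noiseless decoding.* The most elementary earlier approach I know is that of Karzand and Zheng [7, 8]. They recover $x$ explicitly from the reduced row echelon form of the noiseless output. To handle noise, they bound the Jacobian from below outside an event of probability $\varepsilon$ and use a minimum-distance argument. The resulting rate per block is $(1-\varepsilon)(1-2\delta)(T-1)\log\rho+o(\log\rho)$, for arbitrarily small $\varepsilon,\delta>0$. This gives the pre-log, but not the bounded remainder in (2).

### What is new

The proof below works directly with the noisy outputs and treats one symbol at a time. Its new step is the projection (5), an exact reduction to a scalar channel whose gain the receiver knows. This replaces the estimates of $h(Y)$ and $h(Y\mid x)$, the injectivity lemma, the Jacobian factorization and the rank lemma. No perturbation analysis of a decoder is needed either.

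The proof uses four textbook facts about entropy: the chain rule, that conditioning reduces entropy, and, for a complex scalar $Z$ and constants $\alpha\ne0$ and $\beta$,

$$
h(\alpha Z+\beta)=h(Z)+\log|\alpha|^2,\qquad h(Z)\le\log\big(\pi e\,\mathbb E|Z|^2\big).
$$

Two ingredients are borrowed. The noiseless form of identity (4) is the linearization in the variables $1/x_j$ used in [1, Section III] and [7]. Step 4 is the standard way to bound a conditional entropy by a mean-square error, as in Médard [9].

## 2. Proof of Theorem 1

Relabel time so that the rows in (A) are the first $Q+1$. Send the pilot $x_1=1$. Let $x_2,\dots,x_T$ be independent and uniform on the annulus $\{z\in\mathbb C:\tfrac12\le|z|^2\le1\}$. The power constraint holds, and $h(x_t)=\log(\pi/2)$ for $t\ge2$. By the chain rule and independence,

$$
I(x;Y)=\sum_{t=2}^T\big[h(x_t)-h(x_t\mid Y,x_2,\dots,x_{t-1})\big]\ge\sum_{t=2}^T I(x_t;Y).
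$$

It therefore suffices to fix $t\ge2$ and prove that $I(x_t;Y)-\log\rho$ is bounded below.

**Step 1: relate time $t$ to the pilot.** The vector $p_t\ne0$ has a nonzero coordinate in the basis $p_2,\dots,p_{Q+1}$, say the one at $p_i$. Put

$$
J=\{2,\dots,Q+1\}\setminus\{i\},\qquad V=\operatorname{span}\{p_j:j\in J\}.
$$

The hyperplane $V$ does not contain $p_t$, by the choice of $i$. It does not contain $p_1$, by (A). Hence $1,t\notin J$, and

$$
p_t=a\,p_1+\sum_{j\in J}b_jp_j\qquad\text{with }a\ne0. \tag{3}
$$

**Step 2: project.** By (1) and (3), the fading cancels in the following combination:

$$
y_t-a x_t y_1-\sum_{j\in J}b_j\frac{x_t}{x_j}\,y_j
\;=\;w_t-a x_t w_1-\sum_{j\in J}b_j\frac{x_t}{x_j}\,w_j\;=:\;n. \tag{4}
$$

Since $|x_t|^2\le1$ and $|x_t/x_j|^2\le2$,

$$
\mathbb E\|n\|^2\le N:=Q\Big(1+|a|^2+2\sum_{j\in J}|b_j|^2\Big).
$$

There are fewer than $Q$ vectors $y_j$ with $j\in J$, so some unit vector $v\in\mathbb C^Q$ is orthogonal to all of them. Choose $v$ as a measurable function of these vectors alone, for instance by Gram–Schmidt. Put $g=v^*y_1$. Applying $v^*$ to (4) gives

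$$
\boxed{\,v^*y_t=a\,g\,x_t+v^*n,\qquad \mathbb E|v^*n|^2\le N.\,} \tag{5}
$$

Both the output $v^*y_t$ and the gain $ag$ are functions of $Y$.

**Step 3: the gain is of order $\sqrt\rho$.** Write $p_1=q+r$ with $q\perp V$ and $r\in V$. Then $q\ne0$, and

$$
g=\sqrt\rho\,v^*Sq+v^*(\sqrt\rho\,Sr+w_1).
$$

Because $S$ has independent standard Gaussian entries and $q\perp V$, the vector $Sq\sim\mathcal{CN}(0,\|q\|^2I)$ is independent of $\big(x,W,(Sp_j)_{j\in J}\big)$. This triple determines $v$, $Sr$ and $w_1$. Given the triple, $g$ is therefore complex Gaussian with some mean and with variance $\sigma^2=\rho\|q\|^2$.

So $g$ has a density bounded by $1/(\pi\sigma^2)$, and hence $\Pr(|g|^2\le\sigma^2e^{-u})\le e^{-u}$. Integrating over $u\ge0$ gives $\mathbb E\log(\sigma^2/|g|^2)\le1$, that is,

$$
\mathbb E\log|g|^2\ge\log(\rho\|q\|^2)-1. \tag{6}
$$

This expectation is finite, since $\mathbb E|g|^2\le\mathbb E\|y_1\|^2<\infty$.

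**Step 4: take entropies.** Given $Y$, equation (5) expresses $v^*n$ as an affine function of $x_t$. Its slope is $-ag$, which is almost surely nonzero. Thus

$$
h(x_t\mid Y)+\mathbb E\log|ag|^2=h(v^*n\mid Y)\le h(v^*n)\le\log(\pi eN).
$$

This requires no independence between $v^*n$, $g$ and $x_t$. Together with (6) and $h(x_t)=\log(\pi/2)$, it gives

$$
I(x_t;Y)\ge\log\rho+\log\frac{|a|^2\|q\|^2}{2e^2N}.
$$

The last term depends only on $P$ and $t$. Summing over $t=2,\dots,T$ and dividing by $T$ proves (2). ∎

## 3. A by-product: the exact hypothesis

The proof of Theorem 1 is complete and does not depend on this section. Here we use its argument to decide exactly when (2) holds.

Call a set of time indices a *circuit* if the corresponding vectors $p_t$ form a minimal linearly dependent family. Write $s\sim t$ if $s=t$ or some circuit contains both. By a classical result of Whitney (see [10, Chapter 4]), this is an equivalence relation, and the subspaces spanned by its classes form a direct sum. Let $\kappa$ be the number of classes.

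**Theorem 2.** *For every $P$ of rank $Q$, the channel (1) satisfies, as $\rho\to\infty$,*

$$
(1-\kappa/T)\log\rho-O(1)\le C(\rho)\le(1-\kappa/T)\log\rho+o(\log\rho).
$$

*Moreover, (2) holds for some $c$ if and only if $\kappa=1$.*

*Proof of the lower bound.* Send one pilot, equal to $1$, in each class. Send independent symbols, uniform on the annulus, at the other $T-\kappa$ times.

A data index $t$ and the pilot index $s$ of its class lie in a circuit $\{s,t\}\cup J$, where $s,t\notin J$. By minimality, (3) holds with $p_s$ in place of $p_1$. Also by minimality, $p_s$ and the $p_j$, $j\in J$, are linearly independent. So $|J|<Q$ and $p_s\notin\operatorname{span}\{p_j:j\in J\}$.

Steps 2–4 use nothing else about $P$. They give $I(x_t;Y)\ge\log\rho-c_t$ for all $\rho>0$, and we sum over the data indices as before.

*Proof of the upper bound.* We use the converse of Yang et al. [5, Theorem 2]: a SIMO Rayleigh block-fading channel of block length $L\ge1$, with fading i.i.d. across antennas and unit-norm rows in $P$, has pre-log at most $1-1/L$. This holds for any covariance rank up to $L$ and any number of antennas. It extends to arbitrary nonzero rows, because absorbing their norms into the input changes the power by at most a constant factor.

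Let $A_1,\dots,A_\kappa$ be the classes and put $Y_k=(y_t)_{t\in A_k}$. Applying the converse to the times in $A_k$ gives, uniformly over admissible inputs,

$$
I(x;Y_k)\le(|A_k|-1)\log\rho+o(\log\rho). \tag{7}
$$

A zero row forms a class by itself and carries no information, so (7) holds for it too. From $h(Y)\le\sum_k h(Y_k)$ and the chain rule for $h(Y\mid x)$,

$$
I(x;Y)\le\sum_k I(x;Y_k)+\sum_k I(Y_k;Y_1,\dots,Y_{k-1}\mid x). \tag{8}
$$

Let $B_k\subseteq A_k$ index a basis of $\operatorname{span}\{p_t:t\in A_k\}$, and put $H_k=(Sp_t)_{t\in B_k}$. Given $x$, each $Y_k$ is a function of $H_k$ and of its own independent noise. By data processing, the $k$th term of the second sum in (8) is at most $I(H_k;H_1,\dots,H_{k-1})$.

This quantity depends on neither $\rho$ nor the input. It is finite, because the union of the bases is linearly independent and so $(H_1,\dots,H_\kappa)$ is Gaussian with nonsingular covariance. Substituting (7) into (8) proves the upper bound. The last assertion of the theorem follows from the two bounds. ∎

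If $P$ has a zero row, then $\kappa\ge2$ and (2) fails as $\rho\to\infty$, as claimed in Section 1.

The condition $\kappa=1$ is strictly weaker than the hypotheses of Theorem 1. Take $Q=4$ and $T=6$, with rows forming the three pairs $\{e_i,\ e_i+e_4\}$, $i=1,2,3$, where $e_1,\dots,e_4$ is the standard basis. Any two pairs form a circuit, so $\kappa=1$ and the pre-log is $5/6$. Any five rows contain two full pairs, so (A) fails.

An indecomposability condition of this kind appears in the noiseless theory of blind gain calibration [11]. I am not aware of an earlier statement of Theorem 2. Like [1], this paper treats $Q$ receive antennas, and it does not reprove the results of [3, 4] for fewer antennas.
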